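\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\bP}{\mathbf P}
\newcommand{\e}{\mathrm e}
\newcommand{\1}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\eps}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}

\title{The Exact Rate and Range of Extended Convergence\\ for the Extremal Process of Branching Brownian Motion}
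\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bovier and Hartung \cite{BH} proved that the extremal particles of branching Brownian motion, recorded with their locations in the Galton--Watson tree, converge weakly to a Cox cluster process. We compute the total variation distance between the process at time $t$ and this limit, above any fixed level, when the locations and the history are observed up to a depth $r$ that may grow with $t$. Under the $L\ln^2L$ condition on the offspring law, the distance tends to zero if and only if $r=o(t)$, and it has an explicit limit when $r/t\to\theta<1$. Under the $L\ln^3L$ condition it is of order $t^{-1/2}+r/t$, uniformly in $0\le r\le t$, and we find its exact asymptotics whenever it tends to zero. The exponent $3$ cannot be lowered.
\end{abstract}

\section{Introduction}

Among log-correlated fields, branching Brownian motion (BBM) is the one whose extremes are best understood. The limit law of its maximum is due to Bramson \cite{Br} and to Lalley and Sellke \cite{LS}. Arguin, Bovier and Kistler \cite{ABK} and A\"\i d\'ekon, Berestycki, Brunet and Shi \cite{ABBS} showed that the particles near the maximum converge to a Cox process decorated by independent clusters. A\"\i d\'ekon \cite{Ai} and Madaule \cite{Ma} obtained the corresponding results for branching random walks.

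One may also ask where in the index set the extremes lie. Biskup and Louidor \cite{BL} answered this for the Gaussian free field, and Bovier and Hartung \cite{BH} for BBM. The latter give each particle a location $\gamma_k(t)\in\R_+$ that encodes its ancestry. For offspring laws with finite variance they prove that
\begin{equation}\label{BH}
\widetilde\cE_t=\sum_{k\le n(t)}\delta_{(\gamma_k(t),\,x_k(t)-m(t))},\qquad m(t)=\sqrt2t-\frac3{2\sqrt2}\ln t,
\end{equation}
converges in law to a Cox cluster process $\widetilde\cE$ on $\R_+\times\R$. Mallein \cite{Mal} extended this to branching random walks under the optimal integrability condition, and Cortines, Hartung and Louidor \cite{CHL} analysed the clusters in detail.

These weak limit theorems see the tree only to a fixed depth and give no error term. Error terms are known for the scalar F-KPP equation. Ebert and van Saarloos \cite{EvS} predicted that its front is located, up to an additive constant and smaller terms, at
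\begin{equation}\label{mu}
\mu(t)=m(t)-3\sqrt{\frac{\pi}{2t}} .
\end{equation}
For binary branching this was proved by Nolen, Roquejoffre and Ryzhik \cite{NRR} and refined by Graham \cite{Gr}. Their results expand the law of the maximum, or one Laplace functional at a time.

In this article we determine how deep into the tree the limit in \eqref{BH} remains valid and how large its error is, both in total variation. The model is as follows. Particles move as standard Brownian motions, the first one starting at the origin. At rate one, each is replaced by $L\ge1$ children, where $\P(L=k)=p_k$ and $\E L=2$. The positions at time $t$ are $x_1(t),\dots,x_{n(t)}(t)$, and $\cF_t$ is the natural filtration. We use the conditions
\begin{equation}\tag{H$_p$}
\E[L\ln^pL]<\infty ,
\end{equation}
all of which hold when $L$ has finite variance. We assume (H$_2$) throughout, since without it the intensity of the Cox process vanishes \cite{YR}.

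The proof treats the whole law of the extremal process as a solution of the F-KPP equation with values in a convolution algebra of measures. We apply to it a matched expansion, whose scalar part is that of \cite{EvS,NRR}. The comparison principle is not available in the algebra. We replace it by a contraction estimate for the total variation norm.

Section 2 describes the locations and the limit process, and Section 3 states the results. Section 4 collects properties of the random intensity measure. Section 5 introduces the equation and finds its leading behaviour, and Section 6 finds the next order. The results are proved in Section 7.

\section{Locations in the tree}

We fix a level $a\in\R$. The constants implicit in $\lesssim$, $\asymp$ and $O(\cdot)$ may depend on $a$ and on the offspring law. We write $\br x=1+x^+$, $c_0=3/(2\sqrt2)$ and $Y_i(t)=\sqrt2t-x_i(t)$.

With $B$ a standard Brownian motion, the many-to-one formula reads
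\begin{equation}\label{m21}
\E\sum_{i\le n(t)}\e^{-\sqrt2Y_i(t)}f(Y_i(s),s\le t)=\E f(B_s,s\le t).
\end{equation}
The functional $f$ may also depend on the branching events along the ancestral line. On the right these occur at rate $2$, independently of $B$, with i.i.d.\ offspring numbers of law $\P(\hat L=k)=kp_k/2$. The martingale $\sum_i\e^{-\sqrt2Y_i(t)}$ tends to zero \cite{LS,Ky}, so $\min_iY_i(t)\to\infty$ almost surely. By the maximal inequality,
\begin{equation}\label{Om}
\P(\Omega_K^c)\le\e^{-\sqrt2K},\qquad \Omega_K=\{Y_i(t)>-K\text{ for all }i,t\}.
\end{equation}
Under (H$_2$), the derivative martingale $Z_t=\sum_iY_i(t)\e^{-\sqrt2Y_i(t)}$ converges almost surely to some $Z\in(0,\infty)$, and for $K>0$ the truncated martingale
\[
\sum_i(K+Y_i(t))\,\e^{-\sqrt2Y_i(t)}\,\1\{\min\nolimits_{s\le t}Y_i(s)>-K\}
\]
converges in $L^1$; see Kyprianou \cite{Ky} and Yang and Ren \cite{YR}.

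A \emph{ray} $\xi$ is an infinite line of descent, and $Y_\xi(r)$ is the value of $Y$ along it. The \emph{critical measure} $\nu$ gives mass $\e^{-\sqrt2Y_i(r)}Z^{(i)}$ to the set of rays through particle $i$ at time $r$. Here $Z^{(i)}$ is the copy of $Z$ built from the descendants of $i$. The measure $\nu$ has total mass $Z$ and no atoms \cite[Section 2]{Mal}.

The embedding of \cite{BH} is defined by numbering the children in each branching event $0,1,2,\dots$. A line that follows child $j$ at time $s$ gains $j\e^{-s}$. The total gain of particle $k$ up to time $t$ is $\gamma_k(t)$, and that of a ray is $\gamma(\xi)$. The measure $Z(dv)$ of \cite{BH} is the image of $\nu$ under $\gamma$.

We recall the limit of the extremal process. There are a constant $C>0$ and a point process $\Delta$ with largest atom $0$ such that $\sum_k\delta_{x_k(t)-m(t)}$, restricted to any half-line $[x,\infty)$, converges in law to the restriction of a Cox process with intensity $\sqrt2CZ\e^{-\sqrt2y}dy$ decorated by independent copies of $\Delta$ \cite{ABK,ABBS}. We need this only along integer times, where it holds under (H$_2$) by \cite{Ai,Ma}. (By Chen \cite{Ch}, the integrability condition of those papers is equivalent to $Z\not\equiv0$.) The process $\widetilde\cE$ is obtained in the same way from the intensity $Z(dv)\times\sqrt2C\e^{-\sqrt2y}dy$.

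Above level $a$, the limit has the following description. Let $\mathbb M$ be the space of finite point measures on $[0,\infty)$, and let $\emptyset$ be its zero element. Let $\cD$ be the law on $\mathbb M\setminus\{\emptyset\}$ of $\Delta$, shifted by an independent exponential variable of rate $\sqrt2$ and restricted to $[0,\infty)$. Put
\[
\lambda=C\e^{-\sqrt2a},\qquad\Lambda=\lambda Z .
\]
Given the BBM, let $\xi_1,\dots,\xi_N$ be a Poisson process of rays with intensity $\lambda\nu$, and attach to them independent clusters $D_1,\dots,D_N$ of law $\cD$. Then $\widetilde\cE$ has an atom at $(\gamma(\xi_j),a+y)$ for each atom $y$ of $D_j$.

To resolve locations to depth $r\le t$, we sort the points by their ancestors at time $r$. The \emph{family} of particle $i\le n(r)$, at time $t$ and in the limit respectively, is
\begin{equation}\label{fam}
\cE^{(i)}_t=\sum_{k\text{ descends from }i}\delta_{x_k(t)-m(t)-a}\Big|_{[0,\infty)},\qquad
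\cE^{(i)}=\sum_{j:\ \xi_j\text{ passes through }i}D_j .
\end{equation}
Let $\bP_{t,r}$ be the joint law of the entire BBM up to time $r$ and of $(\cE_t^{(i)})_{i\le n(r)}$. Let $\bP_r$ be the same law with $\cE^{(i)}$ in place of $\cE_t^{(i)}$, and let $\cG_r$ be generated by $\cF_r$ and the $\cE^{(i)}$. Our object is
\begin{equation}
d(t,r)=\|\bP_{t,r}-\bP_r\|_\TV=\sup_E|\bP_{t,r}(E)-\bP_r(E)| .
\end{equation}
It is non-decreasing in $r$, because the data at a smaller depth are a function of the data at a larger one.

\section{The sharp convergence result}

Given $\Lambda$, the variable $N$ is Poisson with mean $\Lambda$. Given $(\Lambda,N)$, let $\chi$ be chi-square with $3N$ degrees of freedom, with $\chi=0$ if $N=0$. The first theorem gives the range of validity of the Cox description.

\begin{theorem}\label{range}
Assume \textup{(H$_2$)}. If $t\to\infty$ and $r/t\to\theta\in[0,1)$, then
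\begin{equation}\label{Psi}
d(t,r)\to\Psi(\theta)=\frac12\,\E\left|(1-\theta)^{-3N/2}\exp\Big(-\frac{\theta\chi}{2(1-\theta)}\Big)-1\right| .
\end{equation}
Moreover, $d(t,r)\to0$ if and only if $r=o(t)$.
\end{theorem}

The second theorem gives the exact error throughout that range.

\begin{theorem}\label{rate}
Assume \textup{(H$_3$)}. For large $t$, uniformly in $0\le r\le t$,
\begin{equation}\label{order}
d(t,r)\asymp\frac1{\sqrt t}+\frac rt .
\end{equation}
If $r$ is fixed, then
\begin{equation}\label{fixed}
d(t,r)\sim\frac{3\sqrt\pi}{2\sqrt t}\;\E\big|\E[\Lambda-N\mid\cG_r]\big| .
\end{equation}
If $r\to\infty$ and $r=o(t)$, then
\begin{equation}\label{exact}
d(t,r)\sim\frac12\,\E\left|\frac{3\sqrt\pi}{\sqrt t}(\Lambda-N)+\frac r{2t}(3N-\chi)\right| .
\end{equation}
\end{theorem}

\begin{remark}
The number $\Psi(\theta)$ is the mean distance between centred Gaussian laws on $\R^{3N}$ with variances $1$ and $1-\theta$. The reason is that $Y$ behaves like a three-dimensional Bessel process along a ray drawn from $\nu$ \cite{Ky}, but like a Bessel bridge along an extremal particle \cite{Ch2,CMM}. This discrepancy becomes the main error when $r\gg\sqrt t$. When $r/t\to1$ we show only that the distance stays bounded away from zero.
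\end{remark}

In the coordinates of \cite{BH} we obtain the following statement. As $a$ is arbitrary, it contains their Theorem 3.1.

\begin{corollary}\label{coupling}
Assume \textup{(H$_2$)}. One can couple $\widetilde\cE_t$ and $\widetilde\cE$ so that, outside an event of probability $o(1)$, their atoms in $\R_+\times[a,\infty)$ are in bijection, with equal heights and with locations at most $\e^{-\sqrt t}$ apart. Under \textup{(H$_3$)} the exceptional probability is $O(t^{-1/2})$, and no coupling achieves $o(t^{-1/2})$.
\end{corollary}

The term $t^{-1/2}$ in \eqref{order} comes from the centring.

\begin{proposition}\label{recentre}
Assume \textup{(H$_4$)}, and define $d^*(t,r)$ by using $\mu(t)$ instead of $m(t)$ in \eqref{fam}. For every $\eps>0$ we have $d^*(t,r)\lesssim t^{-1+\eps}+r/t$.
\end{proposition}

Finally, the exponent in the hypothesis of Theorem \ref{rate} is optimal.

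\begin{proposition}\label{counter}
There is an offspring law that satisfies \textup{(H$_p$)} for every $p<3$ and for which $\limsup_{t\to\infty}\sqrt t\,d(t,0)=\infty$.
\end{proposition}

\section{Properties of the critical measure}

Let $R$ be a three-dimensional Bessel process, started from $x$ under $\E_x$, and put $\psi_r(y)=1+y^2/(1+r)$. The second part of the next lemma is a variant of a theorem of Madaule \cite{Ma2}.

\begin{lemma}\label{nu}
Let $J_r=\int\psi_r(Y_\xi(r))^2\,\nu(d\xi)$. Then $\sup_r\E J_r^{q}<\infty$ for $0<q<1$. If $f$ is continuous and $|f(y)|\lesssim1+y^2$, then
\[
\int f(Y_\xi(r)/\sqrt r)\,\nu(d\xi)\to Z\,\E_0f(R_1)\quad\text{in probability as }r\to\infty .
\]
\end{lemma}

\begin{proof}
Define $\nu^K$ from the truncated martingale as $\nu$ is defined from $Z_t$. Then $\nu^K\le\nu$, with equality on $\Omega_K$. By the $L^1$ convergence and \eqref{m21},
\begin{equation}\label{bes}
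\E\int f(Y_\xi(r))\,\nu^K(d\xi)=K\,\E_Kf(R_r-K).
\end{equation}
As $\E_K(R_r-K)^4\lesssim r^2$, we get $\P(J_r>M)\lesssim\e^{-\sqrt2K}+K/M$. The choice $K=\ln M$ proves the first claim.

By the first claim and \eqref{Om}, it suffices to prove the second for $\nu^K$, with $|f|\le1$ and $\E_0f(R_1)=0$. Fix $s$. Let $\nu_i$ be the $\nu^K$-mass of the rays through particle $i\le n(s)$, and let $I_i$ be the integral of $f(Y_\xi(r)/\sqrt r)$ over these rays. Given $\cF_s$, the pairs $(\nu_i,I_i)$ are independent, and $|I_i|\le\nu_i$. By \eqref{bes} for the subtrees and dominated convergence, $\sum_i\E[I_i|\cF_s]\to0$ in $L^1$ as $r\to\infty$. Using the variance for the terms with $\nu_i\le\eps$, we find
\[
\E\Big|\sum_i(I_i-\E[I_i|\cF_s])\Big|\le\sqrt{\eps K}+2\,\E\sum_i\nu_i\1_{\nu_i>\eps}.
\]
The last term vanishes as $s\to\infty$, since $\nu^K$ has integrable mass and no atoms. Now let $\eps\to0$.
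\end{proof}

The next lemma is a quantitative form of \cite[Lemma 4.1]{BH}.

\begin{lemma}\label{gamma}
Assume \textup{(H$_p$)} with $p\ge2$, and let $2\le r\le t$. Outside an event of probability $O(t^{-1}+r^{1-p}\ln^2t)$, the locations of all particles above $m(t)+a$, and those of $\xi_1,\dots,\xi_N$, gain at most $\e^{-r/2}$ after time $r$.
\end{lemma}

\begin{proof}
Let $(s_j,\hat L_j)$ be the branching events on the right of \eqref{m21}. Treating those with $\hat L_j>\e^{s_j/4}$ separately, we have
\[
\pi_r:=\P\Big(\sum_{s_j>r}\hat L_j\e^{-s_j}>\e^{-r/2}\Big)\le2\int_r^\infty\big(\P(\hat L>\e^{s/4})+\e^{r/2-3s/4}\big)ds\lesssim r^{1-p}.
\]
Take $K=\ln t$. Brownian motion killed at $-K$ has density $O(K(y+K)t^{-3/2})$ at $y$. So the expected number of offending particles on $\Omega_K$ is at most
\[
\pi_r\,\E\big[\e^{\sqrt2B_t};\ B_t\le c_0\ln t-a,\ \min\nolimits_{s\le t}B_s>-K\big]\lesssim\pi_r\ln^2t .
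\]
The expected $\nu^K$-mass of offending rays is at most $K\pi_r$. Together with \eqref{Om} this proves the claim.
\end{proof}

We will approximate $\bP_{t,r}$ by tilted Cox processes. For bounded measurable $g>0$, let $\bP_r^g$ be defined as $\bP_r$, but with $\nu$ replaced by $g(Y_\xi(r))\nu(d\xi)$. Abbreviate $g(\xi)=g(Y_\xi(r))$. The density of $\bP_r^g$ with respect to $\bP_r$ is $\E[\cL|\cG_r]$, where
\begin{equation}\label{L}
\cL=\exp\Big(-\lambda\int(g-1)\,d\nu\Big)\prod_{j\le N}g(\xi_j).
\end{equation}

\begin{lemma}\label{linear}
If $g\le3$ and $|\ln g|\le\eps\psi_r$, then $\E|\cL-1|\lesssim\eps$. Along any sequence of such $(g,r,\eps)$ with $\eps\to0$, the variables $(\cL-1)/\eps$ are uniformly integrable, and
\[
\cL-1=\sum_{j\le N}\ln g(\xi_j)-\lambda\int\ln g\,d\nu+o_\P(\eps).
\]
\end{lemma}

\begin{proof}
We have $\E[(\cL-1)^2|\cF_\infty]=\exp(\lambda\int(g-1)^2d\nu)-1$, which is $O(\eps^2J_r)$ when $\eps^2J_r\le1$. Since also $\E[|\cL-1|\,|\cF_\infty]\le2$, the latter expectation is always $O(\eps\sqrt{J_r})$. Lemma \ref{nu} gives the first claim. It also gives uniform integrability, if we use the $L^2$ bound on $\{J_r\le M\}$ and the $L^1$ bound on $\{J_r>M\}$.

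Let $\Xi$ be the displayed sum minus the integral. Then $\E[\Xi^2|\cF_\infty]\lesssim\eps^2J_r$ and $\ln\cL=\Xi+O(\eps^2J_r)$. The expansion follows because $J_r$ is tight.
\end{proof}

\section{An F-KPP equation for the law of the extremal process}

Let $\cA$ be the space of finite signed measures on $\mathbb M$, with the variation norm $\|\cdot\|$, so that probability measures have norm one. Superposition of point measures induces a convolution product. This makes $\cA$ a commutative Banach algebra with unit $1=\delta_\emptyset$. Differential equations in $\cA$ are understood after evaluation on an arbitrary measurable set.

Let $\Pi(t,x)\in\cA$ be the law of $\sum_k\delta_{x_k(t)-x}|_{[0,\infty)}$, and let $F(s)=\E s^L$. As in McKean \cite{McK}, conditioning on the first branching event gives the integral form of
\begin{equation}\label{KPP}
\partial_t\Pi=\tfrac12\partial_x^2\Pi+F(\Pi)-\Pi .
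\end{equation}
By heat kernel smoothing, $\Pi$ is locally H\"older continuous in norm for $t>0$. Hence \eqref{KPP} holds classically there. Put
\[
V(t,x)=\e^{\sqrt2x}\big(1-\Pi(t,\sqrt2t+x)\big),\qquad\Theta(\Pi)=F(\Pi)-1+2(1-\Pi),\qquad\cH=\partial_t-\tfrac12\partial_x^2 .
\]
Then \eqref{KPP} becomes
\begin{equation}\label{V}
\cH V=-\e^{\sqrt2x}\,\Theta(\Pi(t,\sqrt2t+x)).
\end{equation}

For probability measures $\Pi_1,\Pi_2$ we have
\begin{equation}\label{Q}
\Theta(\Pi_1)-\Theta(\Pi_2)=Q\,(\Pi_2-\Pi_1),\qquad Q=\E\sum_{j=0}^{L-1}\big(1-\Pi_1^j\Pi_2^{L-1-j}\big).
\end{equation}
Two properties of $Q$ matter. First, $2-Q$ is a positive measure of mass $2$. Second, if $\|1-\Pi_i\|\lesssim\e^{-z}$ for $i=1,2$, then
\begin{equation}\label{U}
\|Q\|\lesssim U(z):=\E[L\min(1,L\e^{-z})].
\end{equation}
The function $U$ is non-increasing, and (H$_p$) implies $\int_0^\infty z^{p-1}U(z)dz<\infty$, hence $U(z)=o(z^{-p})$. The choice $\Pi_2=1$ gives $\|\Theta(\Pi_1)\|\lesssim U(z)\|1-\Pi_1\|$.

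Let $u(t,x)=\P(\max_kx_k(t)\ge x)=\frac12\|1-\Pi(t,x)\|$. We write $h_t(x)=x\e^{-x^2/2t}/\sqrt{2\pi t^3}$ for the density of the hitting time of $0$ from $x$.

\begin{lemma}\label{apriori}
For $t\ge2$ and $x\in\R$,
\[
u(t,m(t)+x)\lesssim\br x\e^{-\sqrt2x},\qquad\|V(t,x)\|\lesssim t^{-3/2}(x^++\ln t)\,\e^{-(x^+)^2/2t}.
\]
\end{lemma}

\begin{proof}
For binary branching the first bound is classical; see \cite{Br} and \cite[Corollary 10]{ABK2}. Jensen's inequality gives $F(s)\ge s^2$, so the scalar comparison principle extends it to our case. This also proves the second bound for $x\le0$.

The function $v=\frac12\|V\|=V(\{\emptyset\})$ is a bounded subsolution of the heat equation. It vanishes at $t=0$ for $x>0$, and $v(s,0)\lesssim(1+s)^{-3/2}\ln(2+s)$. Thus $v(t,x)\le\int_0^th_{t-s}(x)v(s,0)ds$ for $x>0$. Splitting the integral at $t/2$ gives the claim.
\end{proof}

We turn to travelling waves. Call $A\in\cA$ \emph{admissible} if $A=c(1-\Gamma)$, where $c\ge0$ and $\Gamma$ is a probability on $\mathbb M\setminus\{\emptyset\}$. For such $A$ set
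\[
\Pi_A(x)=\E\exp(-Z\e^{-\sqrt2x}A),\qquad W(x)=\e^{\sqrt2x}(1-\Pi_A(x)).
\]
Thus $\Pi_A(x)$ is the law of a superposition of $N_x$ independent clusters of law $\Gamma$, where $N_x$ is Poisson with random mean $cZ\e^{-\sqrt2x}$.

\begin{lemma}\label{wave}
We have $\frac12W''=\e^{\sqrt2x}\Theta(\Pi_A)$ and $\|W''(x)\|\lesssim\br xU(x)\e^{-\sqrt2x^-}$. The derivative $W'$ is bounded, and $W'(x)\to A$ in norm as $x\to\infty$.
\end{lemma}

\begin{proof}
The identity $Z=\sum_i\e^{-\sqrt2Y_i(t)}Z^{(i)}$ gives $\Pi_A(x-\sqrt2t)=\E\prod_i\Pi_A(x-x_i(t))$. So this function solves \eqref{KPP}, which is the stated equation. By Lemma \ref{apriori} and the convergence of the maximum, $\omega(x):=\P(N_x\ge1)\lesssim\br x\e^{-\sqrt2x}$. The bound on $W''$ now follows from \eqref{U}. It is integrable, so $W'$ is bounded and has a limit at $+\infty$.

In particular $w(x)=\e^{\sqrt2x}\omega(x)$ satisfies $w(x)/x\to c'$ for some $c'$. Since
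\[
\E[\e^{-cZ}|\cF_t]=\prod_i\big(1-\omega(Y_i(t))\big)\to\e^{-c'Z},
\]
we have $c'=c$. Finally $\|W-w\,(1-\Gamma)\|\le2\e^{\sqrt2x}\P(N_x\ge2)=\sqrt2w'(x)$, which is bounded. Hence $W(x)/x\to A$.
\end{proof}

The next lemma describes a solution of the heat equation whose sources decay in time. Let $\Phi(t,x)=xt^{-3/2}\e^{-x^2/2t}$.

\begin{lemma}\label{heat}
Let $\cH X=S$ on $[t_0,\infty)\times[0,\infty)$, where $t_0\ge2$ and $X,S$ are continuous, $\cA$-valued and bounded. Assume that $X(t_0,\cdot)$ has Gaussian decay. For $T\in\{2^jt_0:j\ge0\}$ put
\[
\kappa(T)=\sup_{T\le s\le2T}\|X(s,0)\|+\int_0^\infty y\Big(1+\frac{y^2}T\Big)\sup_{T\le s\le2T}\|S(s,y)\|\,dy .
\]
If $\sum_TT\kappa(T)<\infty$, then there is $A_X\in\cA$ such that, as $t\to\infty$,
\[
\sup_{x\ge0}\|X(t,x)-\Phi(t,x)A_X\|\lesssim t^{-2}+\sum_T\kappa(T)\min\Big(\frac Tt,\frac{T^2}{t^2}\Big)=o(1/t).
\]
\end{lemma}

\begin{proof}
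Let $p_t(x,y)$ be the heat kernel killed at $0$. For $x>0$,
\[
X(t,x)=\int p_{t-t_0}(x,y)X(t_0,y)dy+\int_{t_0}^th_{t-s}(x)X(s,0)ds+\int_{t_0}^t\!\int p_{t-s}(x,y)S(s,y)\,dy\,ds .
\]
Define
\[
\sqrt{2\pi}A_X=\int2yX(t_0,y)dy+\int_{t_0}^\infty X(s,0)ds+\int_{t_0}^\infty\!\int2yS(s,y)\,dy\,ds .
\]
For $s\le t/2$, Taylor's formula gives, uniformly in $x$,
\[
|h_{t-s}(x)-h_t(x)|\lesssim s/t^2,\qquad|p_{t-s}(x,y)-2yh_t(x)|\lesssim y(s+y^2)/t^2 .
\]
This accounts for the initial datum and for the times $s\le t/2$. The times $s\in[t/2,t]$ contribute $O(\sum_{t/4\le T\le t}\kappa(T))$ to $X$, because $\int_0^\infty h_s(x)ds=1$ and $\int_0^\infty p_s(x,y)ds\le2y$. The times $s\ge t/2$ contribute $O(\sum_{T\ge t/4}\kappa(T)T/t)$ to $\Phi A_X$, because $\Phi\lesssim1/t$.
\end{proof}

We now connect $\Pi$ with $\bP_{t,r}$. From here on, $x$ is tied to the distance $z$ from the front by
\begin{equation}\label{coord}
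\sqrt2t+x=\mu(t)+z,\qquad\rho=z/\sqrt t,\qquad\sigma=\e^{\sqrt2(x-z)}=t^{-3/2}\e^{-3\sqrt{\pi/t}} .
\end{equation}
For a bounded measurable function $b$, define
\begin{align}
\mathsf E_t(z;b)&=\e^{\sqrt2z}\Big\|\Pi(t,\mu(t)+z)-\Pi_A\Big(z+\frac{\rho^2}{2\sqrt2}+b(z)\Big)\Big\|\notag\\
&=\Big\|\sigma^{-1}V(t,x)-\e^{-\rho^2/2-\sqrt2b(z)}\,W\Big(z+\frac{\rho^2}{2\sqrt2}+b(z)\Big)\Big\|.\label{err}
\end{align}
Given $t$ and $r<t$, let $\tau=t-r$ and
\begin{equation}\label{g}
\begin{split}
z(y)&=y+a-c_0\ln\frac t\tau+3\sqrt{\frac\pi{2\tau}},\\
\ln g(y)&=\frac32\ln\frac t\tau-3\sqrt{\frac\pi\tau}-\frac{z(y)^2}{2\tau}-\sqrt2\,b(z(y)).
\end{split}
\end{equation}
Write $z_i=z(Y_i(r))$. Given $\cF_r$, the families are independent under both $\bP_{t,r}$ and $\bP_r^g$. Their laws are, respectively,
\[
\Pi(\tau,\mu(\tau)+z_i)\qquad\text{and}\qquad\Pi_A\big(a+Y_i(r)-\ln g(Y_i(r))/\sqrt2\big),
\]
with $A=C(1-\cD)$. By the choice of $g$,
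\begin{equation}\label{prod}
\|\bP_{t,r}-\bP_r^g\|_\TV\le\E\min\Big\{1,\sum_{i\le n(r)}\e^{-\sqrt2z_i}\,\mathsf E_\tau(z_i;b)\Big\}.
\end{equation}
The same inequality holds for any admissible $A=c(1-\Gamma)$ if $\bP^g_r$ is built from $(c,\Gamma)$ instead of $(C,\cD)$.

If $b=0$ and $r/t\to\theta\in(0,1)$, then, uniformly in $y$,
\begin{equation}\label{gtheta}
g(y\sqrt r)\to g_\theta(y)=(1-\theta)^{-3/2}\exp\Big(-\frac{\theta y^2}{2(1-\theta)}\Big).
\end{equation}
As $\E_0g_\theta(R_1)=1$, Lemma \ref{nu} then gives $\int g\,d\nu\to Z$ in probability.

\begin{proposition}\label{first}
Let $A=C(1-\cD)$.
\begin{enumerate}
\item[(i)] $\sup_{x\ge0}\|V(t,x)-\Phi(t,x)A\|$ is $o(1/t)$. Under \textup{(H$_3$)} it is $O(t^{-3/2}\ln t)$.
\item[(ii)] If $b=0$ and $r/t\to\theta\in(0,1)$, then $\|\bP_{t,r}-\bP_r^g\|_\TV\to0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Apply Lemma \ref{heat} to \eqref{V}. By \eqref{U} and Lemma \ref{apriori},
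\[
\kappa(T)\lesssim T^{-3/2}\Big(\ln T+\int_0^\infty y^2U(y)\e^{-y^2/8T}dy\Big).
\]
Since $\sum_TT^{-1/2}\e^{-y^2/8T}\lesssim1/y$, condition (H$_2$) gives $\sum_TT\kappa(T)<\infty$. Under (H$_3$) we have $\kappa(T)\lesssim T^{-3/2}\ln T$. Thus (i) holds with $A_V$ in place of $A$. As a norm limit of the admissible elements $V(t,\sqrt t)/\Phi(t,\sqrt t)$, the element $A_V$ is admissible.

We next prove (ii) with $A_V$ in place of $A$. Uniformly in $z\ge0$, both terms in the second line of \eqref{err} equal $z\e^{-\rho^2/2}A_V+o(\sqrt t)$. For the first term use (i) if $x\ge0$ and Lemma \ref{apriori} if $x<0$. For the second use Lemma \ref{wave}. Hence $\sup_{z\ge0}\mathsf E_\tau(z;0)=o(\sqrt\tau)$. Now $z_i=Y_i(r)+O(1)$, so all $z_i$ are positive with probability tending to one. Also $\sqrt r\sum_i\e^{-\sqrt2Y_i(r)}$ is tight, since by \eqref{m21} its expectation on $\Omega_K$ is at most $K$. So \eqref{prod} tends to zero.

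It remains to identify $A_V$. Take $a=0$ and $r=t/2$, and superpose the families. This gives
\[
\Pi(t,m(t))=\E\exp\Big(-A_V\int g\,d\nu\Big)+o(1)=\E\,\e^{-ZA_V}+o(1).
\]
The known weak limit is $\E\,\e^{-ZA}$, so $\E\,\e^{-ZA_V}=\E\,\e^{-ZA}$. Laplace functionals are multiplicative on $\cA$ and non-negative on admissible elements, and $s\mapsto\E\e^{-sZ}$ is strictly decreasing. Therefore $A_V$ and $A$ have the same Laplace functional, and $A_V=A$.
\end{proof}

\section{The correction of order $t^{-1/2}$}

In this section we assume (H$_3$), we set $A=C(1-\cD)$, and $t$ is large. Fix $\eta\in(0,1)$ and let
\[
\alpha(x)=\sup_{y\ge0}\ \br y^3U(y)\min\{1,(\br y/\br x)^\eta\},\qquad\alpha_t=\alpha(\sqrt t).
\]
Then $U(x)\le\br x^{-3}\alpha(x)$, the function $\alpha$ decreases to zero, and $\br x^\eta\alpha(x)$ is non-decreasing. In particular $\alpha_t\gtrsim t^{-\eta/2}$. Under (H$_4$) we also have $\alpha_t\lesssim t^{-\eta/2}$.

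\begin{proposition}\label{second}
Uniformly in $z\ge-2\ln t$,
\begin{equation}\label{E0}
\mathsf E_t(z;0)\lesssim(z^++\ln t)\,t^{-1/2}\alpha_t+z^2/t .
\end{equation}
Moreover, there are functions $b_t$ with $\sup|b_t|=o(t^{-1/2})$ such that, in the same range,
\begin{equation}\label{Eb}
\mathsf E_t(z;b_t)\lesssim t^{-1/3}\ln^3t+z^2/t .
\end{equation}
\end{proposition}

We first construct an approximate solution. Let
\[
H(\rho)=\rho\,\e^{-\rho^2/2},\qquad k(\rho)=2\e^{-\rho^2/2}\int_0^\rho\e^{s^2/2}\int_s^\infty\e^{-v^2/2}\,dv\,ds .
\]
We have $H''+\rho H'+2H=0$ and $H'''+\rho H''+3H'=0$. Repeated differentiation of $k'+\rho k=2\int_\rho^\infty\e^{-v^2/2}dv$ gives
\[
k''(0)=-2,\qquad k'''(0)=-2\sqrt{2\pi},\qquad k''''+\rho k'''+3k''=2H' .
\]
Hence $G=3\sqrt\pi H+c_0(k''+2H')$ satisfies
\begin{equation}\label{G}
G''+\rho G'+3G=3\sqrt\pi H+2c_0H',\qquad G(0)=G'(0)=0 .
\end{equation}
It is the condition $G'(0)=0$ that determines the constant in \eqref{mu}. On $[-1,\infty)$, the functions $G,H$ and their derivatives are $O(\e^{-\rho^2/4})$.

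Put $\widetilde W(z)=W(z)-zA$. By Lemma \ref{wave} and (H$_3$),
\begin{equation}\label{Wt}
\|\widetilde W\|\lesssim1+z^-,\qquad\|\widetilde W'\|\lesssim\br z^{-1}\alpha(z),\qquad\|W''\|\lesssim\br z^{-2}\alpha(z).
\end{equation}
In the coordinates \eqref{coord}, define
\[
\widehat V(t,x)=\sigma\Big[\big(\sqrt tH(\rho)+G(\rho)\big)A+H'(\rho)\widetilde W(z)\Big],\qquad X=V-\widehat V .
\]
By \eqref{G}, \eqref{Wt} and Lemma \ref{apriori},
\begin{align}
\|\widehat V-\sigma W(z)\|&\lesssim t^{-5/2}(1+|z|)^3&&\text{for }|z|\le\sqrt t,\label{near}\\
\|V\|+\|\widehat V\|&\lesssim t^{-3/2}z\,\e^{-\rho^2/4}&&\text{for }z\ge\sqrt t.\label{far}
\end{align}
Let $Q(t,x)$ be given by \eqref{Q} with $\Pi_1=\Pi(t,\mu(t)+z)$ and $\Pi_2=\Pi_A(z)$. Then $\|Q\|\lesssim U(z)$.

\begin{lemma}\label{source}
For $z\ge-\sqrt t$ we have $\cH X=-QX+S$, where
\[
\|S\|\lesssim t^{-5/2}(1+z^-)^3\alpha(z)\,\e^{-\rho^2/5}.
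\]
\end{lemma}

\begin{proof}
For a smooth scalar function $f$ and $j\in\{0,1\}$,
\[
\cH\big(\sigma t^{j/2}f(\rho)\big)=\sigma t^{j/2}\Big[-\frac{f''+\rho f'+(3-j)f}{2t}+\frac{3\sqrt\pi f+2c_0f'}{2t^{3/2}}+O(t^{-2}|f'|)\Big].
\]
By \eqref{G}, both $\cH(\sigma(\sqrt tH+G))$ and $\cH(\sigma H')$ are therefore $O(t^{-3}\e^{-\rho^2/4})$. Since $\partial_tz=O(1/t)$ and $|H''|\lesssim|\rho|\e^{-\rho^2/4}$, the product rule gives
\begin{equation}\label{R}
\begin{split}
\cH\widehat V&=-\tfrac12\sigma H'(\rho)W''(z)+\cR,\\
\|\cR\|&\lesssim\e^{-\rho^2/4}\big[t^{-3}(1+\|\widetilde W\|)+t^{-5/2}(1+|z|)\|\widetilde W'\|\big].
\end{split}
\end{equation}
By \eqref{Wt} and $\alpha(z)\gtrsim1/\br z$, the term $\cR$ obeys the bound claimed for $S$.

By \eqref{V}, \eqref{Q} and Lemma \ref{wave}, $\cH V=-\frac12\sigma W''-Q(V-\sigma W)$. Hence
\[
S=-Q(\widehat V-\sigma W)-\tfrac12\sigma(1-H')W''-\cR .
\]
For $|z|\le\sqrt t$ the claim follows from \eqref{Wt}, \eqref{near} and $|1-H'|\lesssim z^2/t$. For $z\ge\sqrt t$, write instead $S=\cH V-\cH\widehat V+QX$. Each term is small enough by \eqref{far}, \eqref{R} and $\|\cH V\|\lesssim U(z)\|V\|$.
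\end{proof}

The next lemma takes the place of the comparison principle. It turns a uniform bound on $X$ into a better bound near the front.

\begin{lemma}\label{contract}
Let $M(t)=\sup_{x\ge-4\ln t}\|X(t,x)\|$. For $x\ge-4\ln t$,
\[
\|X(t,x)\|\lesssim(x^++\ln t)\big(t^{-1/2}M(t/2)+t^{-2}\alpha_t\big).
\]
\end{lemma}

\begin{proof}
We always have $\|V-\sigma W\|\le2\e^{\sqrt2x}$. With \eqref{near} this gives
\begin{equation}\label{left}
\|X(s,x)\|\lesssim s^{-5/2}\ln^3s\qquad\text{for }-4\ln s\le x\le-2\ln s .
\end{equation}
It thus remains to treat $x\ge-3\ln t$.

Start from $(s,x)$ in the domain $[t/2,t]\times[-3\ln t,\infty)$, and run $\beta_v=(s-v,x+B_v)$ until its exit time $v_*$. Writing the equation as $\cH X+2X=(2-Q)X+S$, we obtain
\[
X(s,x)=\E\Big[\e^{-2v_*}X(\beta_{v_*})+\int_0^{v_*}\e^{-2v}\big((2-Q)X+S\big)(\beta_v)\,dv\Big].
\]
Since $\|2-Q\|=2$, the function $f=\|X\|$ satisfies
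\[
f(s,x)\le\E\Big[\e^{-2v_*}\|X(\beta_{v_*})\|+\int_0^{v_*}\e^{-2v}\big(2f+\|S\|\big)(\beta_v)\,dv\Big].
\]
The function $\bar f(s,x)=\E[\|X(\beta_{v_*})\|+\int_0^{v_*}\|S(\beta_v)\|dv]$ satisfies the same relation with equality. Both functions are bounded, and $\sup(f-\bar f)^+\le(1-\e^{-t})\sup(f-\bar f)^+$. Hence $f\le\bar f$.

We now estimate $\bar f(t,x)$. The probability of reaching time $t/2$ before the left boundary is $O((x+3\ln t)/\sqrt t)$. On the left boundary \eqref{left} applies. The Green function of the half-line is at most $2(x+3\ln t)$, and Lemma \ref{source} gives
\[
\int_{-3\ln t}^\infty\sup_{t/2\le s\le t}\|S(s,y)\|\,dy\lesssim t^{-5/2}\big(\ln^4t+\sqrt t\,\alpha_t\big)\lesssim t^{-2}\alpha_t .
\]
Adding the three contributions proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{second}]
\emph{Step 1: the size of $X$.} Proposition \ref{first}(i) and Lemma \ref{apriori} give $M(t)\lesssim t^{-3/2}\ln t$. By Lemma \ref{contract},
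\begin{equation}\label{round1}
\|X(t,x)\|\lesssim(x^++\ln t)\,t^{-2}\ln t\qquad(x\ge-4\ln t).
\end{equation}
Apply Lemma \ref{heat} to $X$, with source $-QX+S$. By \eqref{round1}, the boundary values and the term $QX$ on $y\le\sqrt T$ contribute $O(T^{-2}\ln^2T)$ to $\kappa(T)$. By \eqref{far} and Lemma \ref{source}, the term $QX$ on $y\ge\sqrt T$ and the term $S$ contribute $O(T^{-3/2}\alpha_T)$. Also $A_X=0$, because $M(t)=o(1/t)$.

The monotonicity properties of $\alpha$ now give $\sup_{x\ge0}\|X(t,x)\|\lesssim t^{-3/2}\alpha_t$. Together with \eqref{round1} this yields $M(t)\lesssim t^{-3/2}\alpha_t$. A second application of Lemma \ref{contract} gives
\begin{equation}\label{round2}
\sigma^{-1}\|X(t,x)\|\lesssim(z^++\ln t)\,t^{-1/2}\alpha_t\qquad(z\ge-2\ln t).
\end{equation}

Recall that $W'$ is bounded and that $G$ and $H'-\e^{-\rho^2/2}$ are $O(\rho^2)$. For $|b|\le1$ we thus have
\begin{equation}\label{shift}
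\begin{split}
\e^{-\rho^2/2-\sqrt2b}\,W\Big(z+\frac{\rho^2}{2\sqrt2}+b\Big)={}&\sigma^{-1}\widehat V+(\e^{-\sqrt2b}-1)\,z\,\e^{-\rho^2/2}A\\
&+O\big((1+z^-)(\rho^2+|b|)\big).
\end{split}
\end{equation}
With $b=0$, this and \eqref{round2} prove \eqref{E0}.

\emph{Step 2: $X$ is nearly a multiple of $A$.} For $P\in\cA$ let $P^\perp=P-P(\{\emptyset\})(1-\cD)$. This is a bounded linear projection with kernel $\R A$. We show that
\begin{equation}\label{perp}
\sup_{x\ge0}\|X^\perp(t,x)\|\lesssim t^{-11/6}\ln^3t .
\end{equation}

Consider a probability $P=1-u+u\Gamma$, where $\Gamma$ is carried by $\mathbb M\setminus\{\emptyset\}$. Then $F(P)=\sum_j\P(\mathrm{Bin}(L,u)=j)\Gamma^j$. Replacing $\Gamma^j$ by $\Gamma$ for $j\ge2$, we get
\[
\Big\|\Theta(P)-\frac{F(1-u)-1+2u}{u}\,(1-P)\Big\|\le2\,\E\min(1,L^2u^2).
\]
If $z\ge0$ and $u\lesssim\br z\e^{-\sqrt2z}$, it follows that
\begin{equation}\label{Thperp}
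\e^{\sqrt2z}\|\Theta(P)^\perp\|\lesssim U_1(z)\big(1+\e^{\sqrt2z}\|(1-P)^\perp\|\big),
\end{equation}
where
\[
U_1(z)=U(z)+\e^{\sqrt2z}\,\E\min\big(1,L^2\br z^2\e^{-2\sqrt2z}\big).
\]
Splitting the integral at $\e^{\sqrt2z}=L(1+\ln L)$ shows that $\int_0^\infty z^2U_1(z)dz\lesssim\E[L(1+\ln L)^3]<\infty$. A bounded shift of $z$ changes $U_1$ by at most a bounded factor.

For $x\ge0$ we have $\|V^\perp\|\lesssim t^{-3/2}\ln t$ by Proposition \ref{first}(i), and $W^\perp(z)=\widetilde W^\perp(z)$ is bounded. So \eqref{Thperp} gives
\[
\|\cH V^\perp\|\lesssim t^{-3/2}U_1(z)\ln t,\qquad\|(W^\perp)''\|\lesssim U_1(z),\qquad\|(W^\perp)'\|\lesssim\br z^{-2}.
\]
The computation \eqref{R} applies to $\widehat V^\perp=\sigma H'W^\perp$, with $W^\perp$ in place of $W$ and $\widetilde W$. Therefore
\begin{equation}\label{perpsource}
\|\cH X^\perp\|\lesssim t^{-3/2}U_1(z)\ln t+\e^{-\rho^2/4}\big(t^{-3}+t^{-5/2}\br z^{-1}\big).
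\end{equation}

Apply Lemma \ref{heat} to $X^\perp$. By \eqref{round1} and Lemma \ref{source}, the boundary and the range $y\le T^{1/3}$ contribute $O(T^{-11/6})$ to $\kappa(T)$. By \eqref{perpsource}, the range $T^{1/3}\le y\le\sqrt T\ln T$ contributes $O(T^{-11/6}\ln^3T)$. Larger $y$ are negligible by \eqref{far} and Lemma \ref{source}. Again $A_{X^\perp}=0$, and \eqref{perp} follows.

\emph{Step 3: the choice of $b_t$.} For $z\notin[2\ln t,\sqrt t]$ put $b_t(z)=0$; there \eqref{E0} implies \eqref{Eb}. For $z\in[2\ln t,\sqrt t]$ we have $x\ge0$. By \eqref{round2} and \eqref{perp},
\[
\sigma^{-1}X=\phi(z)A+O(t^{-1/3}\ln^3t),\qquad\phi(z)=\frac{X(\{\emptyset\})}{C\sigma}=O(zt^{-1/2}\alpha_t).
\]
Define $b_t(z)$ by $(\e^{-\sqrt2b_t(z)}-1)z\e^{-\rho^2/2}=\phi(z)$. Then $|b_t|\lesssim t^{-1/2}\alpha_t$, and \eqref{shift} gives \eqref{Eb}.
\end{proof}

\section{Proofs of the convergence results}

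We begin with two observations. Let $N_r$ be the number of non-empty families $\cE^{(i)}$ at depth $r$, and let $\chi_r$ be the sum of $Y_i(r)^2/r$ over these families. Both are $\cG_r$-measurable. Since $\nu$ has no atoms, with probability tending to one as $r\to\infty$ we have $N_r=N$ and $\chi_r=\sum_jY_{\xi_j}(r)^2/r$. Given the BBM and $N$, the rays $\xi_j$ are i.i.d.\ with law $\nu/Z$. Lemma \ref{nu} therefore shows that
\begin{equation}\label{joint}
(\lambda Z_r,N_r,\chi_r)\to(\Lambda,N,\chi)\quad\text{in law}.
\end{equation}

Second, suppose that the $I_n$ are uniformly integrable, that $I_n'$ is $\cG_{r_n}$-measurable, and that $I_n-I_n'\to0$ in probability. Truncating both sequences at a large constant shows that
\begin{equation}\label{meas}
\E\big|I_n-\E[I_n|\cG_{r_n}]\big|\to0 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{range}]
Let $\theta\in(0,1)$ and take $g$ from \eqref{g} with $b=0$. By Proposition \ref{first}(ii),
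\[
d(t,r)=\tfrac12\E\big|\E[\cL-1|\cG_r]\big|+o(1).
\]
By \eqref{L}, \eqref{gtheta} and $\int g\,d\nu\to Z$,
\[
\cL=(1-\theta)^{-3N_r/2}\exp\Big(-\frac{\theta\chi_r}{2(1-\theta)}\Big)+o_\P(1).
\]
The variables $\cL$ are non-negative with mean one, and so is their limit in law, given by \eqref{joint}. They are therefore uniformly integrable, and \eqref{meas} gives \eqref{Psi}.

Now $\Psi(\theta)>0$ for $\theta>0$, and $\Psi(\theta)\to0$ as $\theta\to0$ by Scheff\'e's lemma. The remaining assertions follow because $d(t,r)$ is monotone in $r$.
\end{proof}

For the rates we take $K=\ln t$, so that $\P(\Omega_K^c)\le t^{-\sqrt2}$. If $r\le t/2$ and $t$ is large, then $z_i=Y_i(r)+O(1)\ge-2\ln\tau$ on $\Omega_K$, so Proposition \ref{second} applies at time $\tau$. By \eqref{m21}, and the identity $\E[(K+B_r)^{j};\min_{s\le r}B_s>-K]=K\E_KR_r^{j-1}$,
\begin{equation}\label{moments}
\E\Big[\sum_i\e^{-\sqrt2z_i}|z_i|^j;\ \Omega_K\Big]\lesssim
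\begin{cases}\min(1,K/\sqrt r),&j=0,\\ K,&j=1,\\ K(K+\sqrt r),&j=2.\end{cases}
\end{equation}

\begin{proof}[Proof of Theorem \ref{rate}]
Put $\eps=t^{-1/2}+r/t$. The variables $\Lambda-N$ and $3N-\chi$ are linearly independent, and they are integrable because $\E\sqrt Z<\infty$. Hence the right side of \eqref{exact} is $\asymp\eps$.

Suppose first that $t^{2/5}\le r=o(t)$, and take $g$ from \eqref{g} with $b=b_\tau$. By \eqref{prod}, \eqref{Eb} and \eqref{moments},
\begin{equation}\label{close}
\|\bP_{t,r}-\bP_r^g\|_\TV\lesssim t^{-\sqrt2}+\frac{\ln^4t}{t^{1/3}\sqrt r}+\frac{\sqrt r\ln t}t=o(\eps),
\end{equation}
where we used $\eps\ge\sqrt r\,t^{-3/4}$. Uniformly in $y$,
\[
\ln g(y)=-3\sqrt{\frac\pi t}+\frac r{2t}\Big(3-\frac{y^2}r\Big)+o(\eps\psi_r(y)).
\]
Lemma \ref{nu} shows that $\int(3-Y_\xi(r)^2/r)\,\nu(d\xi)\to0$ in probability. By Lemma \ref{linear}, $(\cL-1)/\eps$ is uniformly integrable and
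\begin{equation}\label{score}
\cL-1=3\sqrt{\frac\pi t}\,(\lambda Z_r-N_r)+\frac r{2t}(3N_r-\chi_r)+o_\P(\eps).
\end{equation}
By \eqref{close} and \eqref{meas}, $d(t,r)=\frac12\E|\cL-1|+o(\eps)$. Passing to subsequences along which $r/(t\eps)$ converges, we obtain \eqref{exact} from \eqref{joint}.

For smaller depths, use the above at depth $t^{2/5}$. There \eqref{score} says that $\sqrt t(\cL-1)\to3\sqrt\pi(\Lambda-N)$ in $L^1$. Projecting \eqref{close} to depth $r$ gives, uniformly in $r\le t^{2/5}$,
\[
\sqrt t\,d(t,r)=\frac{3\sqrt\pi}2\,\E\big|\E[\Lambda-N|\cG_r]\big|+o(1).
\]
The expectation on the right is at least $\E[\Lambda\e^{-\Lambda}]>0$, since $\{N=0\}\in\cG_r$. By \eqref{meas} it tends to $\E|\Lambda-N|$ as $r\to\infty$. This proves \eqref{fixed} and the rest of \eqref{exact}.

Every sequence $(t,r)$ with $t\to\infty$ has a subsequence that lies in one of these two regimes, or one along which $r\ge\theta t$ for some $\theta>0$. In the last case $d(t,r)\asymp1$ by Theorem \ref{range} and monotonicity. This proves \eqref{order}.
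\end{proof}

\begin{proof}[Proof of Corollary \ref{coupling}]
Let $r=2\sqrt t$. Take a maximal coupling of $\bP_{t,r}$ and $\bP_r$, and complete each side according to its conditional law. If the coupling succeeds, the atoms are matched in pairs with the same height and the same ancestor at time $r$, in identical trees. Outside the events excluded in Lemma \ref{gamma}, both locations exceed that of the ancestor by at most $\e^{-\sqrt t}$.

Under (H$_p$) the failure probability is thus at most $d(t,r)+O(t^{-1}+r^{1-p}\ln^2t)$, and we apply Theorems \ref{range} and \ref{rate}. Conversely, any coupling fails with probability at least $d(t,0)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{recentre}]
We may assume that $r\le t/2$. The new centring lowers $z(y)$ by $3\sqrt{\pi/(2t)}$. Then \eqref{prod} holds with $b=0$ and
\[
\ln g(y)=\frac32\ln\frac t\tau-3\sqrt\pi\big(\tau^{-1/2}-t^{-1/2}\big)-\frac{z(y)^2}{2\tau}=O\Big(\frac{1+r}t\,\psi_r(y)\Big).
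\]
Lemma \ref{linear}, \eqref{E0} and \eqref{moments} give
\[
d^*(t,r)\lesssim\frac{1+r}t+t^{-(1+\eta)/2}\ln t+\frac{(\ln t+\sqrt r)\ln t}t .
\]
Use $\sqrt r\ln t\le r+\ln^2t$ and take $\eta$ close to $1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{counter}]
We use rare and very large families, which count towards the mean $\E L$ long before they affect the front. Let $q_0=1$ and $l_0=2$. For a sequence $t_n\ge2^n$ to be chosen inductively, let
\[
q_n=t_n^{-3/2}\ln t_n,\qquad l_n=\big\lceil\exp(\sqrt{t_n}\ln t_n)\big\rceil ,
\]
where we require $q_n\le q_{n-1}/2$ and $l_n>l_{n-1}$. Put $\Sigma=\sum_nq_n\in[1,2]$ and $p_{l_n}=q_n/(\Sigma(l_n-1))$, and give the remaining mass to $p_1$. Then $\E L=2$, and (H$_p$) holds for all $p<3$.

In every branching event of size at least $l_n$, keep only the first child. What remains is a BBM with branching rate $\beta=\sum_{j<n}q_j/\Sigma$, where $q_n/2\le1-\beta\le2q_n$. Its offspring law $p^{(n)}$ has mean $2$ and finite support, and depends only on $t_1,\dots,t_{n-1}$. In what follows, constants may depend on $p^{(n)}$, but not on $t_n,t_{n+1},\dots$.

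Let $t\in\{t_n,2t_n\}$. By the first moment bound, a particle with $Y=y$ has a descendant above $m(t)+a$ at time $t$ with probability at most $t^{3/2}\e^{-\sqrt2(y+a)}$. By \eqref{m21}, the probability that some discarded child has such a descendant is at most
\begin{align*}
\sum_{l\ge l_n}p_l\int_0^t\E\Big[\e^{\sqrt2B_s}\min\big(1,l\,t^{3/2}\e^{-\sqrt2(B_s+a)}\big)\Big]ds
&\lesssim\int_0^t\E\min\big(\e^{\sqrt2B_s}/l_n,\,t^{3/2}\big)ds\\
&\le t\,l_n^{-1/2}+t^{5/2}\e^{-(\ln l_n)^2/16t},
\end{align*}
which is $O(1/t)$.

Let $u_n$ be the tail of the maximum for the law $p^{(n)}$ and branching rate one, and let $\omega_n(x)=\lim_su_n(s,m(s)+x)$. By Brownian scaling,
\[
u(t,m(t)+a)=u_n\big(\beta t,\sqrt\beta(m(t)+a)\big)+O(1/t).
\]
Moreover $\sqrt\beta(m(t)+a)=m(\beta t)+a+(1-\beta)t/\sqrt2+O(1/t)$. Applying \eqref{E0} to $p^{(n)}$, we get
\[
u(t,m(t)+a)=\omega_n\big(a+(1-\beta)t/\sqrt2\big)+O(t^{-1/2}).
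\]
The derivative $\omega_n'$ is continuous and negative, and $(1-\beta)t_n\asymp t_n^{-1/2}\ln t_n$. So we can choose $t_n$ so large that the values at $t=t_n$ and $t=2t_n$ differ by at least $n/\sqrt{t_n}$. Each value lies within $d(t,0)$ of $\P(N\ge1)$. Hence $d(t_n,0)+d(2t_n,0)\ge n/\sqrt{t_n}$ for every $n$.
\end{proof}

\end{document}
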